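\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}

\begin{document}

\title[A short construction of classically normal pure states]
      {A short construction of classically normal pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Akemann and Weaver proved from the continuum hypothesis that a von Neumann
algebra on a separable Hilbert space carries a singular, classically normal
pure state exactly when one of its direct summands is an infinite-dimensional
factor. We give a short proof that treats all types of factors at once. Its
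tools are the spectral theorem, comparison of projections, weak* compactness
and the Krein--Milman theorem.
\end{abstract}

\maketitle

DEFINITION (\cite{aw2}): Let $f$ be a pure state of a von Neumann algebra
$\Mx$. One calls $f$ {\it classically normal} when, for each von Neumann
subalgebra $\Cc$ containing the unit of $\Mx$, multiplicativity of $f|_\Cc$
implies normality of $f|_\Cc$.

Lemma \ref{easy} shows that a failure of classical normality is always
witnessed by a sequence of orthogonal projections with sum $1$. Lemma
\ref{key}, which is the only substantial step, disposes of one such sequence.
Under the continuum hypothesis there are just $\aleph_1$ of them, and Theorem
\ref{factor} disposes of them in turn. Corollary \ref{main} is the full
theorem of Akemann and Weaver \cite{aw2}.

The subject goes back to Kadison and Singer \cite{ks}, who asked whether each
pure state of $\Bc(H)$ is multiplicative on some maximal abelian self-adjoint
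subalgebra (MASA). Akemann and Weaver \cite{aw1} obtained a counterexample
from the continuum hypothesis, using the Johnson--Parrott theorem and other
facts about the Calkin algebra. Their extension to factors and to arbitrary
subalgebras \cite{aw2} rests on open and closed projections in the bidual,
excision, a theorem on convergent sequences of states, and a separate
discussion of each type. That argument was adapted to some nonseparable
factors in \cite{aat}, and we know of no other proof in this generality. For
$\Bc(H)$, Farah and Weaver used their quantum filters, under a weaker
set-theoretic hypothesis, to handle the algebras generated by decompositions
of $H$ into finite-dimensional subspaces \cite[Section 12.5]{farah}. Koszmider
\cite{kos} handled the atomic MASAs with no additional hypothesis.

Three ingredients below are borrowed. The induction of length $\aleph_1$ comes
from \cite{aw1, aw2}. Sums of partial isometries linking two sequences of
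projections occur in \cite[Lemma 0.5]{aw2}. Working with a face of the state
space, and obtaining purity from Krein--Milman only at the end, is the quantum
filter method of Farah and Weaver (see \cite[Section 2]{bice} and
\cite[Lemma 11]{kos}); it spares us the separable subalgebras of
\cite{aw1, aw2}. The simplification lies in the reduction to sequences of
projections and in Lemma \ref{key}. There the identity $w=qw+wq$ forces the
value $1/2$ at a projection $q$ on an entire face, so that no pure state or
irreducible representation has to be produced along the way.

All von Neumann algebras below act on separable Hilbert spaces. A {\it
partition} is an infinite sequence of nonzero, mutually orthogonal projections
with sum $1$. Recall that a state is {\it singular} if it majorizes no nonzero
normal positive functional. A state that annihilates each term of a partition
is singular, since a normal positive functional below it must vanish at $1$.
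For any state $f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
b\ge 0,\ f(b)=0\quad\Longrightarrow\quad f(xb)=f(bx)=0\ \text{ for all } x.
\end{equation}
Thus $f(x)=f(txt)$ whenever $t$ is a projection with $f(t)=1$. If this $t$ is
minimal, then $txt=f(x)t$ for all $x$, so $f$ is a vector state and hence
normal.

\begin{lemma}\label{easy}
A multiplicative state $f$ of a von Neumann algebra $\Cc$ either annihilates a
partition in $\Cc$, and is singular, or takes the value $1$ at a minimal
projection of $\Cc$, and is normal.
\end{lemma}

\begin{proof}
Take a maximal orthogonal family of nonzero projections in $\ker f$. It is
countable by separability; call its sum $1-r$. If $r=0$, the family is
infinite because $f(1)=1$, and so it is a partition. Suppose $r\ne0$. Since
$f$ takes only the values $0$ and $1$ on projections, maximality shows that it
equals $1$ at every nonzero projection under $r$. Hence $r$ is not the sum of
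two nonzero projections. So $r$ is minimal and $f(r)=1$.
\end{proof}

\noindent {\bf NOTATION.} Let $\Nc\subseteq\Bc(H)$ be an infinite-dimensional
factor, that is, a factor of type $I_\infty$, $II$ or $III$. For a set $X$ of
positive elements of $\Nc$, write $F(X)$ for the set of states of $\Nc$ that
annihilate $X$. This is a weak* compact face of the state space, possibly
empty.

\begin{lemma}\label{key}
Let $X$ be a countable set of positive elements of $\Nc$ and let $P=(e_n)$ be
a partition in $\Nc$ with $F(X\cup P)\ne\emptyset$. Then there are a positive
$b\in\Nc$ and a projection $q=\sum_{n\in S}e_n$, for some $S\subseteq\Nb$,
such that
\begin{enumerate}
\item[(a)] $f(q)=1/2$ for every state $f$ with $f(b)=0$, and
\item[(b)] $F(X\cup\{b\})\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $X$ as $x_1,x_2,\dots$ and put $a=\sum_n 2^{-n}x_n/(1+\|x_n\|)$, so that
$F(X)=F(\{a\})$. Fix $g\in F(X\cup P)$.

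We claim that for any $k\ge0$ and $\epsilon>0$ there are $m>k$ and a nonzero
projection $r\le e_{k+1}+\dots+e_m$ in $\Nc$ with $rar\le\epsilon r$. Indeed,
the projection $t=1-(e_1+\dots+e_k)$ has $g(t)=1$ and $g(tat)=g(a)=0$, so the
inequality $tat\ge\epsilon t$ fails. The projections $d=e_{k+1}+\dots+e_m$
converge strongly to $t$ as $m\to\infty$, so $dad\ge\epsilon d$ fails for some
$m$. Let $r$ be the spectral projection of $dad$ for $[0,\epsilon)$, computed
in $d\Nc d$. This proves the claim.

Applying the claim repeatedly, we obtain disjoint finite blocks of the
partition, with sums $d_1,d_2,\dots$, and nonzero projections $r_j\le d_j$ with
$\|a^{1/2}r_j\|\to0$. Any two projections in a factor are comparable, so for
each $j$ there is a nonzero partial isometry $v_j\in r_{2j}\Nc r_{2j-1}$. Set
$$q=\sum_j d_{2j},\qquad v=\sum_j v_j,\qquad w=v+v^*,\qquad b=1-w.$$
As the $r_j$ are mutually orthogonal, the sum defining $v$ converges strongly
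to a partial isometry with $qv=v$ and $vq=0$. In particular $v^2=0$, so
$w^2=vv^*+v^*v$ is a projection and $b\ge0$. Also $qw=v$ and $wq=v^*$, whence
$$w=qw+wq.$$
If $f(b)=0$, then (\ref{cs}) gives $1=f(w)=f(qw)+f(wq)=2f(q)$. This is (a).

For (b), take a unit vector $\xi_j$ in the initial space of $v_j$. Then
$\xi_j\in r_{2j-1}H$, the unit vector $v\xi_j=v_j\xi_j$ lies in $r_{2j}H$, and
$w$ interchanges these two vectors. Hence the unit vectors
$\eta_j=(\xi_j+v\xi_j)/\sqrt2$ satisfy $b\eta_j=0$ and
$\|a^{1/2}\eta_j\|\to0$. Any weak* cluster point of their vector states
annihilates both $a$ and $b$.
\end{proof}

\begin{theo}\label{factor}
If the continuum hypothesis holds, then $\Nc$ has a pure state that is
singular and classically normal.
\end{theo}

\begin{proof}
Since $H$ is separable, there are only $2^{\aleph_0}=\aleph_1$ sequences in
$\Bc(H)$, so we can list the partitions in $\Nc$ as $P_\alpha$,
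$\alpha<\aleph_1$. We define an increasing chain of countable sets $X_\alpha$
of positive elements, keeping $F(X_\alpha)\ne\emptyset$.

Let $X_0$ be any partition $(e_n)$; one exists because $\Nc$ is
infinite-dimensional. Choose a unit vector in each $e_nH$. A weak* cluster
point of the resulting vector states lies in $F(X_0)$. At a limit ordinal take
the union of the earlier sets; its face is nonempty by compactness. Given
$X_\alpha$, let $X_{\alpha+1}=X_\alpha$ if $F(X_\alpha\cup P_\alpha)$ is
empty. Otherwise apply Lemma \ref{key} to $X_\alpha$ and $P_\alpha$ to get
$b_\alpha$ and $q_\alpha$, and let $X_{\alpha+1}=X_\alpha\cup\{b_\alpha\}$.

The compact face $\bigcap_\alpha F(X_\alpha)$ is nonempty, so by Krein--Milman
it has an extreme point $f$. An extreme point of a face is a pure state, and
$f$ is singular because it annihilates $X_0$.

Suppose that $f$ is multiplicative but not normal on a von Neumann subalgebra
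$\Cc$. By Lemma \ref{easy} it annihilates some partition $P_\alpha$ lying in
$\Cc$. Then $f\in F(X_\alpha\cup P_\alpha)$, so Lemma \ref{key} was applied at
stage $\alpha$. Therefore $f(b_\alpha)=0$, and $f(q_\alpha)=1/2$. But
$q_\alpha$ is a projection in $\Cc$, so $f(q_\alpha)=f(q_\alpha)^2$. This
contradiction shows that $f$ is classically normal.
\end{proof}

\begin{coro}[Akemann--Weaver]\label{main}
Let $\Mx$ be a von Neumann algebra on a separable Hilbert space. Under the
continuum hypothesis the following are equivalent.
\begin{enumerate}
\item[(i)] Some singular pure state of $\Mx$ is classically normal.
\item[(ii)] For some central projection $p$, the algebra $p\Mx p=p\Mx$ is a
factor of type $I_\infty$, $II$ or $III$.
\end{enumerate}
\end{coro}

\begin{proof}
Assume (ii). Let $f$ be the state of $p\Mx$ constructed above and put
$\tilde f(x)=f(px)$. The map $x\mapsto px$ is a normal $*$-homomorphism onto
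$p\Mx$, so $\tilde f$ is pure. It is singular, since it annihilates the
partition $e_1+(1-p),e_2,e_3,\dots$, where $(e_n)=X_0$. If $\tilde f$ is
multiplicative on a von Neumann subalgebra $\Cc$, then $f$ is multiplicative,
hence normal, on the von Neumann subalgebra $p\Cc$ of $p\Mx$. So $\tilde f$ is
normal on $\Cc$.

Conversely, let $f$ be as in (i). Central elements act as scalars in the
irreducible GNS representation of $f$, so $f$ is multiplicative, hence normal,
on the center. Lemma \ref{easy} gives a minimal projection $p$ of the center
with $f(p)=1$. Then $p\Mx$ is a factor and $f(x)=f(px)$ for all $x$. If $p\Mx$
were finite-dimensional, $f$ would be normal. Thus (ii) holds.
\end{proof}

The statement about MASAs in \cite[Theorem 0.7]{aw2} follows as it does there.

\begin{coro}\label{masa}
No singular, classically normal pure state $f$ of $\Mx$ is multiplicative on a
MASA of $\Mx$.
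\end{coro}

\begin{proof}
If $f$ were multiplicative on a MASA $\Ac$, it would be normal there, and
Lemma \ref{easy} would give a minimal projection $r$ of $\Ac$ with $f(r)=1$.
Since $\Ac r=\Cb r$, each element of $r\Mx r$ commutes with $\Ac$ and so lies
in $\Ac r$. Thus $r$ would be minimal in $\Mx$, and $f$ would be normal.
\end{proof}

REMARK: Theorem \ref{factor} cannot be proved without some additional axiom.
This follows from an observation on finitely additive measures due to
Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski
\cite[Propositions 2.10 and 2.11]{bcm}, whose argument we repeat in the present
setting. The {\it filter dichotomy} says that for each filter $\Fc$ on $\Nb$
containing the cofinite sets there is a finite-to-one $h:\Nb\to\Nb$ such that
$h(\Fc)=\{S:h^{-1}(S)\in\Fc\}$ is either the cofinite filter or an
ultrafilter. It is consistent relative to ZFC \cite{bl}.

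Assume the dichotomy and let $f$ be a singular state of $\Mx$. Every nonzero
projection then majorizes a nonzero projection in $\ker f$
\cite[Theorem III.3.8]{tak}, so $f$ annihilates a partition $(e_n)$. Put
$\mu(S)=f(\sum_{n\in S}e_n)$, choose $h$ for the filter
$\Fc=\{S:\mu(S)=1\}$, and put $\nu(S)=\mu(h^{-1}(S))$. Finite sets are
$\nu$-null, so only countably many members of an uncountable almost disjoint
family can have positive measure. Hence some infinite set is $\nu$-null, and
$h(\Fc)=\{S:\nu(S)=1\}$ is not the cofinite filter. It is therefore an
ultrafilter. On the von Neumann algebra generated by the projections
$d_k=\sum_{h(n)=k}e_n$, the state $f$ is the limit along this ultrafilter, so
it is multiplicative. It is not normal there, because $f(d_k)=0$ for all $k$.
Thus under the filter dichotomy no singular pure state of $\Mx$ is classically
normal.

\end{document}
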